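# Determining the Electrostatics of a Quantum Hall Edge from One Field Sweep of Momentum-Resolved Tunneling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Band bending at a cleaved quantum Hall edge has so far been inferred by comparing tunneling resonances with calculated potentials. We prove, within the single-particle model used for that comparison, that the resonance fields at one fixed bias determine the edge potential uniquely. The profile near the edge may be any bounded function, and its Coulomb tail may also be unknown. When the tail is known, $N$ resonances measured to accuracy $\varepsilon$ fix the integrated potential with an error of order $1/N+\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)$. A matching lower bound shows that no method of analysis can improve this order.

## 1. Introduction

The quantized Hall conductance is insensitive to the potential at the sample boundary, so this potential has to be found by spectroscopy. Huber et al. [1] did so by tunneling from a perpendicular quantum well into a cleaved edge. They followed the conductance peaks of two Landau levels through the plane of bias $V$ and field $B$. A self-consistently calculated potential reproduced the peaks, and a flat one did not. Later work resolved four peaks in a field sweep [2] and used quantum wires to measure edge dispersions and wave functions [3–5]. These studies also compare the data with hard-wall or self-consistent calculations. Such a comparison leaves open whether a different potential would fit equally well.

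The difficulty is that the bias which scans the energy also changes the potential. Only peaks taken at the same bias belong to the same potential, and they all probe one energy and one momentum. Standard inverse spectral theory requires two spectra, or one spectrum with norming constants [6,7]. Inversion in the coupling constant [6,8] varies the strength of the unknown potential itself. The band-function theorem of Choulli, Kerraoui and Soccorsi [9] concerns an unknown magnetic profile and needs data for infinitely many interpolating profiles.

In this paper we show that the peak positions of a single sweep suffice, and we find the optimal order of accuracy for finite, noisy data. To our knowledge neither result was known. Several ideas in the proofs are borrowed:

- Comparing Wronskians when part of a potential is known follows Gesztesy and Simon [10].
- Recovering the tail first and the core second follows fixed-energy scattering theory [11].
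- Measuring finite-data errors through the primitive of the potential follows Marletta and Weikard [12].
- The lower bound uses the Hobby–Rice construction [13], in the spirit of Mandache's instability estimate [14].

## 2. Sample design and model

We consider the T-shaped junction of Ref. [1]. The probe well is centered at $x=0$, and the quantum Hall system occupies $x>d>0$, with a hard wall at $d$. If the wall is placed on the probe side of the tunnel barrier, the barrier becomes part of the unknown potential. As in Ref. [1], the potential $\Phi(x,V)$ is independent of $B$, and we neglect spin and the effect of $B$ on the probe.

A peak occurs when the Fermi point of the probe, with momentum $k$ and energy $E$, lies on a Landau band. Fix $V$ and put $b=eB/\hbar$ and $U=2m^*(\Phi-E)/\hbar^2$. Let $\lambda_0(b)<\lambda_1(b)<\dots$ be the eigenvalues of

$$H(b)=-\frac{d^2}{dx^2}+(bx-k)^2+U(x),\qquad \psi(d)=0. \tag{1}$$

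A *resonance of level $n$* is a zero $b>0$ of $\lambda_n$. We take $U$ real, bounded and measurable, and use a fixed unit of length.

In the bulk $U\to-K^2$, where $k$ and $K$ are known from the two sheet densities and the bias. We assume $K>k>0$. For equal densities, as in Ref. [1], this holds at every negative bias, since $K^2-k^2=2m^*e|V|/\hbar^2$.

Comparison with the oscillator on the whole line gives

$$\lambda_n(b)\ge(2n+1)b-b_{\max},\qquad b_{\max}=\sup|U|. \tag{2}$$

Cut-off oscillator states centered at $x=k/b$ give $\limsup_{b\to0}\lambda_n\le-K^2$. Thus every level has a resonance, and all resonances lie in $(0,b_{\max}]$.

A biased electrode induces a charge that decays only as a power of $x$. We say that $U$ has a *Coulomb tail* if $q=U+K^2$ is smooth for large $x$ and has a termwise differentiable asymptotic expansion

$$q(x)\sim\sum_{j\ge1}x^{-j}\sum_{m=0}^{m_j}c_{jm}(\ln x)^m. \tag{3}$$

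For such $U$, each sufficiently high level has exactly one resonance $b_n(U)$ (Lemma 2).

Let $\mathcal C$ be the class of potentials for which, at large $x$,

$$q(x)=\int_0^\infty e^{-sx}g(s)\,ds.$$

Here $g$ is real-analytic on $(0,\infty)$, grows at most exponentially, and near zero is a convergent power series in $s$ and $s\ln s$. This class contains every tail that is a convergent series in $1/x$, as well as tails whose series diverge. It places no restriction on $U$ over any finite interval.

By Watson's lemma [15], $s^{j-1}(\ln s)^m$ contributes $x^{-j}$ times a polynomial of degree $m$ in $\ln x$. Hence members of $\mathcal C$ have Coulomb tails, and their expansion (3) determines $g$.

## 3. Results

**Theorem 1 (uniqueness).**

(a) *Two bounded potentials that agree for all large $x$ and share infinitely many resonances are equal almost everywhere.*

(b) *Let $U_1,U_2$ have Coulomb tails. If, for some fixed integer $l$, $b_n(U_1)=b_{n+l}(U_2)$ for infinitely many $n$, then their expansions (3) coincide.*

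*Consequently, a potential in $\mathcal C$ is uniquely determined by its set of resonance fields at one bias.*

Neither peak heights nor level indices are needed for the last statement.

For finite data, fix a potential $U_0$ with a Coulomb tail, a position $a>d$ and a bound $M>0$. Let $\mathcal U$ consist of all $U$ with $|U-U_0|\le M$ everywhere and $U=U_0$ for $x>a$. We call $U_1,U_2$ *$(N,\varepsilon)$-indistinguishable* if, for each $n<N$, they have resonances of level $n$ that differ by at most $\varepsilon$. Put

$$\delta=U_1-U_2,\qquad D(x)=\int_x^a\delta(y)\,dy,\qquad \omega=\frac1N+\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}.$$

Here $N\ge1$ and $0\le\varepsilon\le1/20$, and the last term is zero for $\varepsilon=0$. We write $\|D\|$ for the norm in $L^2(d,a)$.

**Theorem 2 (optimal accuracy).** *There are constants $c,C>0$, independent of $N$ and $\varepsilon$, such that:*

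(a) *Every $(N,\varepsilon)$-indistinguishable pair in $\mathcal U$ satisfies $\|D\|\le C\omega$.*

(b) *If $U_0$ is non-increasing, as for a flat or monotonically depleted edge, then some $(N,\varepsilon)$-indistinguishable pair in $\mathcal U$ satisfies $\|D\|\ge c\omega$.*

By (a), any potential in $\mathcal U$ that fits the peaks is a valid reconstruction. Its running average over a window of width $\ell$ has an $L^2$ error of at most $2C\omega/\ell$, so $\omega$ sets the spatial resolution.

If the electric field is bounded on an interval, the pointwise error there is $O(\omega^{2/5})$. Indeed, an error $h$ then persists at half its size over a length of order $h$, which forces $\|D\|^2\ge ch^5$. A depletion edge, where $\Phi$ crosses the Fermi level with nonzero slope, is located to the same order.

## 4. Discussion

We now prove both theorems. The constants $c,C$ may change from line to line. We write $u(x,b)$ for the solution of $H(b)u=0$ with $u(d)=0$ and $u'(d)=1$. For $b>0$, $v(x,b)$ denotes a real solution that decays at infinity, and its decay is Gaussian. A resonance occurs exactly when $u$ and $v$ are proportional.

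### The potential near the edge

Suppose $U_1=U_2$ for $x>a$, and define

$$W(b)=(u_1'u_2-u_1u_2')(a)=\int_d^a\delta\,u_1u_2\,dx. \tag{4}$$

This function vanishes at every common resonance. It is entire in $b$, and Gronwall's inequality for $(1+|b|)|u|+|u'|$ gives

$$|W(b)|\le Ce^{\sigma|b|} \tag{5}$$

for some $\sigma>0$.

**Lemma 1.** *Let $W_\Lambda=\max_{|b|\le2\Lambda}|W(b)|$. For $\Lambda\ge\Lambda_0$,*

$$\|D\|\le C\left(\Lambda^{-1}+\Lambda^{3/2}W_\Lambda\right). \tag{6}$$

*The constants depend only on $d,a,k$ and a bound for $|U_1|,|U_2|$.*

*Proof.* Take $b=\mu+i\tau$ with $\mu\ge2k/d$, so that $|bx-k|\ge|b|d/2$. Put $\xi=x^2-d^2$ and $\varphi=b\xi/2-k(x-d)$. The Liouville–Green kernel

$$G(x,y)=\frac{\sinh(\varphi(x)-\varphi(y))}{(bx-k)^{1/2}(by-k)^{1/2}}$$

solves the equation in $x$ with $U$ replaced by $U_*=3b^2/[4(bx-k)^2]$, and $|U_*|\le3/d^2$. Therefore

$$u(x)=G(x,d)+\int_d^xG(x,y)\,(U-U_*)(y)\,u(y)\,dy.$$

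For $d\le y\le x\le a$ we have $|bG|+|\partial_xG|\le Ce^{\operatorname{Re}(\varphi(x)-\varphi(y))}$. Iteration gives, with constants independent of $\mu$,

$$u=\frac{\sinh\varphi}{b\sqrt{xd}}+O\!\left(\frac{e^{\mu\xi/2}}{|b|^2}\right),\qquad u'=\sqrt{\frac xd}\,\cosh\varphi+O\!\left(\frac{e^{\mu\xi/2}}{|b|}\right). \tag{7}$$

Integrating (4) by parts yields $W=\int D\,(u_1u_2)'\,dx$, and so

$$bW=\frac1d\int_d^aD\sinh2\varphi\,dx+O\!\left(\frac1{|b|}\int_d^a|D|e^{\mu\xi}dx\right).$$

The first term is a Fourier transform in $\tau$, and its two exponentials occupy the disjoint frequency ranges $\xi$ and $-\xi$. By Plancherel's theorem its $L^2(d\tau)$ norm is at least $c\|De^{\mu\xi}\|$. Since $\int|b|^{-2}d\tau=\pi/\mu$, the norm of the second term is at most $C\mu^{-1/2}\|De^{\mu\xi}\|$. Fixing $\mu=\Lambda_0$ large enough, we obtain

$$\|D\|\le C\|bW\|_{L^2(d\tau)}. \tag{8}$$

Inserting (7) directly into (4) gives

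$$b^2W=-\Gamma+f(\tau),\qquad \Gamma=\int_d^a\frac{\delta\,dx}{2xd},\qquad \|f\|_{L^2(d\tau)}\le C,$$

again by Plancherel's theorem. Taking the norm over $|\tau|\le\Lambda$ shows that $|\Gamma|\le C\Lambda^{-1/2}+4\Lambda^2W_\Lambda$.

The range $|\tau|>\Lambda$ thus contributes at most $C(|\Gamma|\Lambda^{-1/2}+\Lambda^{-1})$ to (8). The range $|\tau|\le\Lambda$ contributes at most $C\Lambda^{3/2}W_\Lambda$. This proves (6). ∎

*Proof of Theorem 1(a).* Infinitely many common resonances have an accumulation point in $[0,b_{\max}]$, so $W\equiv0$. Letting $\Lambda\to\infty$ in (6) gives $D=0$. ∎

### An exact phase for the resonances

From now on $U$ has a Coulomb tail. Write the equation as $\psi''+Q\psi=0$, where

$$Q=p(bx)^2-q(x),\qquad p(t)^2=K^2-(t-k)^2.$$

On $[0,2k]$ we have $p\ge\kappa=\sqrt{K^2-k^2}>0$. Extend $p$ from this interval to a smooth positive function $\tilde p$ on $[0,\infty)$ that is constant for large $t$. Set

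$$\tilde Q=\tilde p(bx)^2-q,\qquad X=2k/b.$$

Then $\tilde Q=Q$ for $x\le X$. For large $R$, the function $\tilde Q$ lies between positive constants on $x\ge R$, $b\ge0$.

Write $f\in S^\alpha$ if $|\partial_x^i\partial_b^lf|\le C_{il}\,x^{\alpha+l-i}$ on this region for all $i,l$. Thus $\tilde Q\in S^0$ and $q\in S^{-3/4}$. Define WKB approximants [15] by

$$r^{(0)}=i\tilde Q^{1/2},\qquad e^{(n)}=\partial_xr^{(n)}+(r^{(n)})^2+\tilde Q,\qquad r^{(n+1)}=r^{(n)}-\frac{e^{(n)}}{2r^{(0)}}.$$

With $s=r^{(n+1)}-r^{(n)}$ one has $e^{(n+1)}=s'+2(r^{(n)}-r^{(0)})s+s^2$. Induction gives $e^{(n)}\in S^{-n-1}$.

Fix $L\ge8$. Since $\operatorname{Re}r^{(L)}=-\tilde Q'/(4\tilde Q)+O(x^{-2})$, the exponential kernel in

$$\rho(x)=\int_x^\infty\exp\!\Big(2\int_x^yr^{(L)}\Big)\,\big(e^{(L)}+\rho^2\big)(y)\,dy$$

is bounded. For large $R$ this equation is a contraction on functions with $|\rho|\le Cx^{-L}$. Each $b$-derivative of the kernel costs at most a factor $Cy^2$. Differentiating the iterates therefore gives

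$$\partial_b^l\rho=O(x^{2l-L})\qquad(2l+2<L), \tag{9}$$

uniformly down to $b=0$.

The function $r=r^{(L)}+\rho$ solves $r'+r^2+\tilde Q=0$ exactly. Its imaginary part $P$ satisfies $P=\tilde Q^{1/2}+O(1/x)$ and $P'=-2P\operatorname{Re}r=O(1/x)$.

For a real solution $\psi$, define an amplitude $A>0$ and a phase $\theta$ by

$$Z=\psi'-\bar r\psi=AP^{1/2}e^{i\theta}.$$

On $[R,X]$ we have $Z'=-\bar rZ$. Hence $A$ is constant there, $\theta'=P$, and $\psi=AP^{-1/2}\sin\theta$. For all $b>0$ set

$$\Omega(b)=\theta_u(R)-\theta_v(R),$$

with a continuous branch. The resonances are exactly the solutions of $\Omega(b)\in\pi\mathbb Z$.

If a dot denotes differentiation with respect to a parameter, direct calculation gives

$$\dot\theta=\frac{\psi'\dot\psi-\psi\dot\psi'}{A^2}-\operatorname{Im}\frac{\dot{\bar r}\,\psi}{Z},\qquad (\psi'\dot\psi-\psi\dot\psi')'=\dot Q\,\psi^2. \tag{10}$$

At a resonance the terms containing $\dot{\bar r}$ cancel between $u$ and $v$. The Hellmann–Feynman formula then gives

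$$\Omega'(b)=-\lambda_n'(b)\,A^{-2}\int_d^\infty\psi^2dx. \tag{11}$$

**Lemma 2.** *There is $b_*>0$ such that $c\le-b^2\Omega'(b)\le C$ for $b\le b_*$. There is also $n_0$ such that each level $n\ge n_0$ has exactly one resonance $b_n<b_*$. These are consecutive resonances, $\Omega(b_n)-\pi n$ is constant, and*

$$c/n\le b_n\le C/n,\qquad b_n-b_{n+1}\ge c/n^2. \tag{12}$$

*The constants $b_*,n_0,c,C$ are uniform on $\mathcal U$.*

*Proof.* For $\mathcal U$ we take $R\ge a$, so that $r$ and $v$ are common to the whole class on $x\ge R$. Put $t=bx$. By (10),

$$-b^2\Omega'=2b\int_R^\infty t(t-k)\frac{v^2}{A^2}\,dx+O(b^2), \tag{13}$$

where $A$ is the amplitude of $v$ on $[R,X]$.

On $[R,X]$ we have $v^2/A^2=(1-\cos2\theta)/(2P)$. The function $t(t-k)/P^2$ has uniformly bounded variation there, so integration by parts shows that the cosine contributes $O(b)$. As $b\to0$, the rest tends to

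$$\int_0^{2k}\frac{t(t-k)}{p(t)}\,dt=\int_0^{2k}\frac{(t-k)^2}{p(t)}\,dt>0,$$

because $p$ is symmetric about $t=k$.

The range $x>X$ contributes positively to (13). To bound it, let $\mathcal E=v'^2+Qv^2$. Then $\mathcal E'=Q'v^2$, and $\mathcal E(X)$ is comparable to $A^2$. For small $b$ and $x\ge X$,

$$-Q'=2b(bx-k)+q'\ge b(bx-k)\ge bk.$$

It follows that

$$\int_X^\infty v^2dx\le\frac{\mathcal E(X)}{bk}\le\frac{CA^2}{b}. \tag{14}$$

Since $Q$ is bounded above, we also have

$$b\int_X^\infty x(bx-k)v^2dx\le-\int_X^\infty x\mathcal E'dx=X\mathcal E(X)-(vv')(X)+2\int_X^\infty Qv^2dx\le\frac{CA^2}{b}.$$

This proves the bounds on $\Omega'$.

By (11), every zero of a $\lambda_n$ in $(0,b_*]$ is an upward crossing, so each level has at most one such zero. Choose $n_0\ge1$ with $(2n_0+1)b_*>b_{\max}$. By (2), levels $n\ge n_0$ have no other zeros.

The ordering of the eigenvalues shows that $b_{n+1}<b_n$ and that all resonances of levels below $n_0$ lie above $b_{n_0}$. At most $n_0$ of them lie in $(b_{n_0},b_*]$. Since $d\Omega/d(1/b)$ lies between $c$ and $C$, the remaining claims follow. ∎

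### The Coulomb tail

The part of the potential near the edge contributes only powers of $b$ to the phase. We show that a difference between two tails contributes a logarithm, which these powers cannot cancel.

*Proof of Theorem 1(b).* Suppose the expansions differ. Then

$$\delta\sim\alpha\,x^{-j}(\ln x)^m,\qquad \alpha\ne0,$$

and $\delta\in S^{-j+1/4}$. Use $L=4j+4$ and the same $R$ for both potentials. We have

$$\Omega_1-\Omega_2=[\theta_{u_1}-\theta_{u_2}](R)+\int_R^X(P_1-P_2)\,dx-[\theta_{v_1}-\theta_{v_2}](X). \tag{15}$$

By (9), the first bracket is $C^j$ up to $b=0$. It is therefore a polynomial plus $O(b^j)$.

For the integral, note that

$$r_1^{(0)}-r_2^{(0)}=\frac{-i\delta}{\tilde Q_1^{1/2}+\tilde Q_2^{1/2}}\in-\frac{i\delta}{2\tilde p(bx)}+S^{-j-1/2}.$$

Each higher WKB term is a polynomial in $1/r^{(0)}$ and derivatives of $r^{(0)}$, with at least one $x$-derivative in every monomial. The differences of these terms thus lie in $S^{-j-3/4}$. Together with (9), this gives, for $x\le X$,

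$$P_1-P_2=-\frac{\delta(x)}{2p(bx)}+\zeta(x,b),\qquad |\partial_b^l\zeta|\le Cx^{l-j-1/2}\quad(l\le j).$$

Expand $\zeta$ in $b$ to order $j-1$. Each Taylor coefficient is integrable on $[R,\infty)$. Extending the integrals from $X$ to infinity costs $O(b^{j-1/2})$, and so does the Taylor remainder. Thus $\int_R^X\zeta\,dx$ is a polynomial plus $O(b^{j-1/2})$.

Next write $1/p(t)=\sum_{l<j}\gamma_lt^l+O(t^j)$ on $[0,2k]$. The terms with $l<j-1$ and the remainder give a polynomial plus $O(b^{j-1}\ln^m(1/b))$. The term $l=j-1$ gives

$$-\frac{\gamma_{j-1}}2\,b^{j-1}\int_R^Xx^{j-1}\delta\,dx\sim-\frac{\alpha\gamma_{j-1}}{2(m+1)}\,b^{j-1}\ln^{m+1}\frac1b.$$

This coefficient is never zero. Since $p^2=\kappa^2+2kt-t^2$, the generating function of the Legendre polynomials $\mathcal P_l$ gives

$$\gamma_l=i^l\kappa^{-l-1}\,\mathcal P_l(ik/\kappa).$$

All zeros of $\mathcal P_l$ are real, while $ik/\kappa$ is not.

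In the last bracket of (15), first replace $r_1$ by $r_2$ in the definition of $\theta_{v_1}(X)$. This costs $O(|r_1-r_2|(X))=O(b^{j-1/4})$. Then deform the potential along $U_2+s\delta$, $0\le s\le1$, keeping $r_2$ fixed. The bound (14) holds uniformly in $s$, so (10) gives

$$|\partial_s\theta_v(X)|\le\frac Cb\sup_{x\ge X}|\delta|=O\big(b^{j-1}\ln^m(1/b)\big).$$

The bracket has this order up to a multiple of $\pi$, which is independent of $b$ by continuity.

Altogether, for some polynomial $\Pi$,

$$\Omega_1-\Omega_2=\Pi(b)-\left(\frac{\alpha\gamma_{j-1}}{2(m+1)}+o(1)\right)b^{j-1}\ln^{m+1}\frac1b. \tag{16}$$

By the hypothesis and Lemma 2, the left side takes one fixed value along a sequence $b\to0$. Subtract this value from $\Pi$. If a power below $b^{j-1}$ remains, it dominates the right side. Otherwise the logarithm dominates. In both cases the right side is nonzero for small $b$, a contradiction.

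Finally, suppose two members of $\mathcal C$ have the same resonance set. By Lemma 2 they satisfy the hypothesis of (b). They therefore have the same $g$ and agree for large $x$, and part (a) shows that they are equal. ∎

### Finitely many peaks

For $U_1,U_2\in\mathcal U$ the functions $r$ and $v$ are the same on $x\ge R$. Hence

$$W=-A_1A_2\sin(\Omega_1-\Omega_2), \tag{17}$$

where $A_i$ is the amplitude of $u_i$ at $R$. These amplitudes are bounded above and away from zero for bounded $b$.

*Proof of Theorem 2(a).* Let $\nu$ be the largest integer with $\nu\le N-n_0$ and $\varepsilon\nu^{5\nu}\le1$. If there is no such positive integer, or if $\nu$ is below a fixed threshold, then $\omega\ge c$ and the claim follows from $|\delta|\le2M$. Otherwise $1/\nu\le C\omega$.

Take as nodes the $\nu$ fields $b_n(U_1)$ with $n_0\le n<n_0+\nu$. By (12) they are separated by at least $c/\nu^2$. At each node $\Omega_1\in\pi\mathbb Z$, and by Lemma 2, $\Omega_2$ is within $C\nu^2\varepsilon$ of $\pi\mathbb Z$. Equation (17) gives $|W|\le C\nu^2\varepsilon$ at the nodes.

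Let $\Pi$ be the Lagrange polynomial interpolating $W$ there, and put $\beta=e^{-\sigma-1}/4$. For large $\nu$ and $|b|\le\beta\nu$,

$$|\Pi(b)|\le C\nu^3\varepsilon\,(C\nu^3)^{\nu-1}\le\varepsilon\nu^{4\nu}\le\nu^{-\nu}.$$

Hermite's remainder formula and (5) give

$$|W(b)-\Pi(b)|=\left|\frac1{2\pi i}\oint_{|z|=\nu}\frac{W(z)}{z-b}\prod_n\frac{b-b_n}{z-b_n}\,dz\right|\le Ce^{\sigma\nu}(4\beta)^\nu=Ce^{-\nu}.$$

Lemma 1 with $\Lambda=\beta\nu/2$ now yields

$$\|D\|\le C\big(\nu^{-1}+\nu^{3/2}e^{-\nu}\big)\le C\omega.\qquad∎$$

### The limit of resolution

*Proof of Theorem 2(b).* At a resonance of the non-increasing potential $U_0$, integration of $(\psi'^2+Q\psi^2)'$ gives

$$2b\int(bx-k)\psi^2dx=\psi'(d)^2-\int\psi^2\,dU_0>0.$$

For normalized $\psi$ it follows that

$$\lambda_n'=\frac2b\int\big[(bx-k)^2+k(bx-k)\big]\psi^2dx>0.$$

By (11), $\Omega'<0$ at every resonance of $U_0$.

Consider $U_0+h$, with $h$ supported in $[d,a]$ and $|h|\le\eta\le M$. Let $b_{\max}$ be a common bound for $\mathcal U$. The phase $\Omega_h$ differs from $\Omega_0$ only through $\theta_u$, and the difference is $O(\eta)$ in $C^1[0,b_{\max}+1]$.

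Use Lemma 2 below $b_*$ and compactness above it. For a small fixed $\eta$ there is then $c_0>0$ such that $\Omega_h'\le-c_0$ wherever $\Omega_h$ is within $c_0$ of $\pi\mathbb Z$. Consequently $\Omega_h$ attains each multiple of $\pi$ at most once, and every level has exactly one resonance $b_n(h)$.

The eigenvalues depend continuously on $h$ in $L^1$, and hence so does $b_n(h)$. The value $\Omega_h(b_n(h))\in\pi\mathbb Z$ is therefore independent of $h$. Let $W_h$ be the Wronskian (4) for the pair $U_0\pm h$. From (17) and the slope bound,

$$\sup_n|b_n(h)-b_n(-h)|\le C\max_{[0,b_{\max}]}|W_h|, \tag{18}$$

whenever the maximum is below a fixed constant.

We now use the Hobby–Rice construction [13]. Given $z\in\mathbb R^{\nu+1}$ with $\sum|z_i|=a-d$, divide $[d,a]$ into consecutive intervals of lengths $|z_i|$. Put $h=\eta\operatorname{sign}z_i$ on the $i$th interval. This defines an odd continuous map from a $\nu$-sphere into $L^1$.

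By the Borsuk–Ulam theorem, any $\nu$ real continuous odd functionals of $h$ vanish together for some such $h$. For the pair $U_0\pm h$, the function $D$ has slope $\pm2\eta$ on each interval, so

$$\|D\|^2\ge\frac{\eta^2}3\sum_i|z_i|^3\ge\frac{\eta^2(a-d)^3}{3(\nu+1)^2}. \tag{19}$$

First take $\nu=N$ and the functionals $b_n(h)-b_n(-h)$ for $n<N$. We obtain a pair whose first $N$ resonances agree exactly, with $\|D\|\ge c/N$.

For $\varepsilon>0$, take instead the first $\nu$ Taylor coefficients of $W_h$ at $b=0$. They are odd in $h$, because changing the sign of $h$ exchanges the two potentials. When they vanish, (5) and the Schwarz lemma on the disk $|b|\le\nu$ give

$$\max_{[0,b_{\max}]}|W_h|\le C\,(e^\sigma b_{\max}/\nu)^\nu.$$

Choose $\nu=\lceil C'\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)\rceil$ with $C'$ large. By (18), *all* resonances of this pair agree to within $\varepsilon$. By (19),

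$$\|D\|\ge c\,\frac{\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}.$$

Both pairs are $(N,\varepsilon)$-indistinguishable, and at least one of them has $\|D\|\ge c\omega$. ∎

## 5. Conclusion

The resonance fields of one sweep at fixed bias determine the edge potential, including an unknown tail of class $\mathcal C$. Repeating the sweep at different biases determines $\Phi(x,V)$ without an electrostatic model. Two Landau levels, as used in Ref. [1], can discriminate between given candidate profiles, but they do not fix the profile in general. The resolution improves as $1/N$ with the number of peaks, and peaks beyond $N\sim\ln(1/\varepsilon)/\ln\ln(1/\varepsilon)$ no longer improve its order.

These statements concern the model (1), and no measured data were analyzed. The model omits field-dependent screening, such as the chemical-potential jump reported near zero bias in Ref. [2]. Theorem 2 assumes a known tail, and its constants have not been evaluated for a particular sample. Uniqueness for unknown tails outside $\mathcal C$, for example oscillating ones, remains open.

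## References

[1] M. Huber, M. Grayson, D. Schuh, M. Bichler, W. Biberacher, W. Wegscheider, and G. Abstreiter, Physica E 22 (2004) 164; arXiv:cond-mat/0309221.

[2] M. Huber, M. Grayson, M. Rother, W. Biberacher, W. Wegscheider, and G. Abstreiter, Phys. Rev. Lett. 94 (2005) 016805.

[3] T. Patlatiuk et al., Nat. Commun. 9 (2018) 3692.

[4] T. Patlatiuk et al., Phys. Rev. Lett. 125 (2020) 087701.

[5] H. Weldeyesus et al., arXiv:2507.07905.

[6] K. Chadan and P. C. Sabatier, *Inverse Problems in Quantum Scattering Theory*, 2nd ed. (Springer, 1989).

[7] R. Hryniv and N. Pronska, arXiv:1203.4851.

[8] R. L. Hall, arXiv:1206.4288.

[9] M. Choulli, N. Kerraoui, and É. Soccorsi, arXiv:2305.03320.

[10] F. Gesztesy and B. Simon, Trans. Amer. Math. Soc. 352 (2000) 2765.

[11] M. S. Joshi and A. Sá Barreto, Commun. Math. Phys. 193 (1998) 197; R. Weder and D. Yafaev, Inverse Problems 21 (2005) 1937.

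[12] M. Marletta and R. Weikard, Inverse Problems 21 (2005) 1275.

[13] C. R. Hobby and J. R. Rice, Proc. Amer. Math. Soc. 16 (1965) 665; A. Pinkus, Proc. Amer. Math. Soc. 60 (1976) 82.

[14] N. Mandache, Inverse Problems 17 (2001) 1435.

[15] F. W. J. Olver, *Asymptotics and Special Functions* (Academic Press, 1974).
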